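\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title[Vanishing of higher multiplications for Poincar\'e DGCAs]{A short proof of the vanishing theorem for the minimal unital $C_\infty$-algebra of an $(r-1)$-connected Poincar\'e DGCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Aa^*$ be an $(r-1)$-connected Poincar\'e DGCA of degree $n$ with a Hodge homotopy, and let $\ell\ge 4$. Fiorenza and L\^e proved that $\Aa^*$ has a minimal unital $C_\infty$-model with $m_k=0$ for all $k\ge \ell-1$ if $n\le \ell(r-1)+2$ and also, as Zhou had conjectured, if $n\le \ell(r-1)+4$ and $b_r=1$. We obtain both statements from a single degree count, with no case distinctions and no input beyond the homotopy transfer theorem. The count gives more: if $s\ge r$ and $b_1+\dots+b_{s-1}\le 1$, then $m_k=0$ for every $k\ge3$ with $n\le (k-1)(r-1)+2s$. For the transferred multiplications this bound is optimal.
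\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Sullivan \cite{Sullivan1977} and Kadeishvili \cite{Kadeishvili2009}, the real homotopy type of a simply connected closed manifold $M$ can be recovered from a sequence of multiplications $m_2,m_3,\dots$ on its cohomology, which form a minimal $C_\infty$-algebra. When $M$ is $(r-1)$-connected and its dimension $n$ is small compared with $r$, few of these multiplications are needed. Miller \cite{Miller1979} showed that $M$ is formal for $n\le 4r-2$, and Cavalcanti \cite{Cavalcanti2006} raised the bound to $4r$ when $b_r=1$. The range $n\le 5r-3$ was treated by Crowley and Nordstr\"om \cite{CN} and, by means of Hodge homotopies, by Fiorenza, Kawai, L\^e and Schwachh\"ofer \cite{FKLS2021}. For $\ell\ge4$ and $n\le \ell(r-1)+2$, Zhou \cite{Zhou2019} constructed a minimal $A_\infty$-model with $m_k=0$ for $k\ge\ell-1$. He conjectured that $n\le\ell(r-1)+4$ suffices when $b_r=1$.

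Fiorenza and L\^e \cite[Theorems 2.12 and 2.19]{FL} proved both Zhou's bound and his conjecture for unital $C_\infty$-models. They first replace the given algebra by the small quotient algebra of \cite{FKLS2021}. For the conjecture they then expand the transfer formula and cancel its terms against each other. This calculation splits into cases according to $n$, the parity of $r$, the size of $\ell$ and the position of an argument of degree $r+1$. A second approach, due to Milivojevi\'c, Stelzig and Zoller \cite{MSZ}, starts from the existence of cyclic minimal models. It recovers Miller's theorem, part of Cavalcanti's theorem and cases of Zhou's conjecture. More recently L\^e \cite{Le2026} used cyclicity to treat the case $n\le 5r-2$, $b_r\le 2$.

In this paper we prove the two theorems of Fiorenza and L\^e together. Whether the number $\int a_0\cdot m_k(a_1,\dots,a_k)$ vanishes does not change when the $a_i$ are permuted cyclically, so we may give the place of $a_0$ to an argument of largest degree. Since $m_k(x,\dots,x)=0$ for $k\ge3$, a nonzero value then requires \emph{two} arguments of degree at least $s$, where $s$ is the second lowest degree in a homogeneous basis of the reduced cohomology. Adding up the degrees finishes the proof (Theorem \ref{thm:main}).

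The three lemmas behind this count are known, and each is proved below in a few lines. Lemma \ref{lem:top} is the orthogonality argument of \cite{FKLS2021,FL}, which turns out not to need the small quotient algebra. Lemma \ref{lem:rotate} is cyclicity with the signs forgotten; for cyclicity of transferred structures see \cite{Kajiura2007,CL2009} and \cite[Section 3]{Le2026}. We do not use those results. We read the lemma off a single Stasheff identity, an observation that appears in \cite{MSZ} and, in dual form, in \cite[Proposition 4.2]{Lazarev2008}, and that goes back to \cite{Stasheff1983}. Lemma \ref{lem:power} is proved for transferred structures by an induction in \cite[Remark 2.15]{FL}; we use one shuffle relation instead. Our contribution is the count that combines these lemmas and the resulting bound in terms of $r$ and $s$. We know of no proof of the full conjecture other than the one in \cite{FL}.

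The plan of the paper is the following. Section \ref{sec:main} contains the definitions, the proof of Theorem \ref{thm:main}, and the deduction of the theorems of Fiorenza--L\^e, Miller and Cavalcanti (Corollaries \ref{cor:FL} and \ref{cor:formal}). Section \ref{sec:sharp}, which is not needed for the proof, shows that the bound is optimal. Section \ref{sec:conclusions} collects some final remarks.

\section{Hodge homotopy transfer and the vanishing of the higher multiplications}\label{sec:main}

In this section we fix the terminology, state the homotopy transfer theorem, and prove the vanishing theorem. The ground field $\K$ has characteristic zero, as in the transfer theorem of \cite{CG2008} on which \cite{FL} also relies. Other fields are covered by Remark \ref{rem:char}.

\subsection{Poincar\'e DGCAs and Hodge homotopies}

The next two definitions are those of \cite{FKLS2021,FL}.

\begin{definition}
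A \emph{Poincar\'e DGCA of degree $n$} is a unital differential graded commutative algebra $\Aa^*=\bigoplus_{i=0}^n\Aa^i$ with finite dimensional cohomology, together with a linear form $\int$ on $H^n(\Aa)$ for which $(a,b)\mapsto\int a\cdot b$ is a nondegenerate pairing between $H^i(\Aa)$ and $H^{n-i}(\Aa)$ for all $i$. We write $b_i=\dim H^i(\Aa)$, and call $\Aa^*$ \emph{$(r-1)$-connected} if $b_0=1$ and $b_i=0$ for $0<i<r$.
\end{definition}

All elements of $\Aa^n$ are closed. We may therefore regard $\int$ as a linear form on $\Aa^*$ that vanishes on exact elements and in degrees other than $n$.

\begin{definition}
A \emph{Hodge homotopy} on $\Aa^*$ is a linear map $d^-\colon\Aa^*\to\Aa^{*-1}$ with $d^-d^-=0$, $d^-dd^-=d^-$ and $dd^-d=d$, such that
\begin{equation}\label{eq:orth}
\int a\cdot b=0\qquad\text{for all } a\in\Hh^*+\im d^-,\quad b\in\im d^- .
\end{equation}
Here $\Hh^*$, the \emph{harmonic subspace}, is the image of $\pi=\id-dd^--d^-d$.
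\end{definition}

The three operator identities give $d\pi=\pi d=0$, $d^-\pi=\pi d^-=0$ and $\pi^2=\pi$. Hence each cohomology class has exactly one representative in $\Hh^*$, and the pairing $\int a\cdot b$ is nondegenerate on $\Hh^*$. Also $d^-1=0$ for degree reasons, so $1\in\Hh^0$.

\begin{example}\label{ex:derham}
On the de Rham algebra of a closed oriented Riemannian manifold, $d^-=Gd^*$ is a Hodge homotopy, where $G$ is the Green operator \cite[Remark 2.7]{FKLS2021}.
\end{example}

\subsection{The transferred unital $C_\infty$-algebra}

A \emph{minimal unital $C_\infty$-structure} on $\Hh^*$ consists of maps $m_k\colon(\Hh^*)^{\otimes k}\to\Hh^*$ of degree $2-k$, for $k\ge2$, subject to three axioms. All arguments are homogeneous.
\begin{enumerate}
\item[(S)] \emph{Stasheff identities.} For $k\ge2$,
\[
\sum_{\substack{i+j=k+2\\ i,j\ge2}}\ \sum_{p=0}^{i-1}\pm\, m_i\bigl(a_0,\dots,a_{p-1},m_j(a_p,\dots,a_{p+j-1}),a_{p+j},\dots,a_k\bigr)=0 .
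\]
We shall not need the values of the signs.
\item[(C)] \emph{Shuffle relations.} For $0<p<k$, the map $m_k$ annihilates the signed sum of all shuffles of $(a_1,\dots,a_p)$ with $(a_{p+1},\dots,a_k)$. Moving $a$ past $b$ contributes the sign $-(-1)^{\deg a\deg b}$.
\item[(U)] \emph{Unitality.} The element $1$ is a unit for $m_2$, and for $k\ge3$ the map $m_k$ vanishes whenever one of its arguments is $1$.
\end{enumerate}

The only result we quote for the proof is the homotopy transfer theorem. It has nothing to do with the form $\int$ or with connectivity.

\begin{proposition}[{\cite[Theorems 6, 10, 12 and Lemma 7]{CG2008}; see also \cite{Merkulov1999}}]\label{prop:transfer}
Let $\Aa^*$ be a unital DGCA with multiplication $\mu$, and let $d^-$ be a linear map of degree $-1$ with $d^-d^-=0$, $d^-dd^-=d^-$, $dd^-d=d$ and $d^-1=0$. Define $\pi$ and $\Hh^*$ as above, let $f_1\colon\Hh^*\to\Aa^*$ be the inclusion, and for $k\ge2$ put
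\begin{equation}\label{eq:transfer}
\widehat m_k=\sum_{i=1}^{k-1}(-1)^{i-1}\mu\circ(f_i\otimes f_{k-i}),\qquad f_k=-d^-\widehat m_k,\qquad m_k=\pi\,\widehat m_k ,
\end{equation}
with the Koszul sign rule. Then the $m_k$ are a minimal unital $C_\infty$-structure on $\Hh^*$, and the $f_k$ are a $C_\infty$-quasi-isomorphism from $\Hh^*$ to $\Aa^*$. In particular $m_2(a,b)=\pi(a\cdot b)$.
\end{proposition}

In \cite{CG2008} the grading is shifted by one, and the fact that the $f_k$ vanish on shuffles is established in the proof of Theorem 12.

From now on $\Aa^*$ is a Poincar\'e DGCA of degree $n$ with a Hodge homotopy $d^-$, and the $m_k$ are the multiplications \eqref{eq:transfer}.

\begin{lemma}\label{lem:top}
We have $\int m_2(a,b)=\int a\cdot b$, and $\int m_k(a_1,\dots,a_k)=0$ for $k\ge3$.
\end{lemma}

\begin{proof}
For $a\in\Aa^n$ the element $a-\pi a=dd^-a$ is exact. Thus $\int\circ\,\pi=\int$, and so $\int m_k=\int\widehat m_k$. This settles the case $k=2$. If $k\ge3$, then $i\ge2$ or $k-i\ge2$ in each summand of $\widehat m_k$. So one factor of the summand lies in $\im d^-$ and the other in $\Hh^*+\im d^-$, and \eqref{eq:orth} applies.
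\end{proof}

\begin{lemma}\label{lem:rotate}
For $k\ge3$ and homogeneous $a_0,\dots,a_k\in\Hh^*$,
\[
\int a_0\cdot m_k(a_1,\dots,a_k)=\pm\int a_k\cdot m_k(a_0,\dots,a_{k-1}).
\]
\end{lemma}

\begin{proof}
Apply $\int$ to (S). By Lemma \ref{lem:top} the terms with $i\ge3$ give zero. The two terms with $i=2$ give, up to sign, the two sides of the claim.
\end{proof}

\begin{lemma}\label{lem:power}
For $k\ge3$ and homogeneous $x\in\Hh^*$ we have $m_k(x,\dots,x)=0$.
\end{lemma}

\begin{proof}
Put $q=-(-1)^{\deg x}$. In a shuffle of $(x,x)$ with $k-2$ further copies of $x$, the first letter passes $i$ of these copies and the second passes $j$ of them, where $0\le i\le j\le k-2$. So (C) with $p=2$ reads $c\,m_k(x,\dots,x)=0$, where
\[
c=\sum_{0\le i\le j\le k-2}q^{i+j}=\frac12\Bigl(\sum_{i=0}^{k-2}q^i\Bigr)^2+\frac{k-1}{2}
\]
is a positive integer.
\end{proof}

\begin{theorem}\label{thm:main}
Let $1\le r\le s$, and let $\Aa^*$ be an $(r-1)$-connected Poincar\'e DGCA of degree $n$ with a Hodge homotopy. Assume that $b_1+\dots+b_{s-1}\le1$. Then $m_k=0$ for every $k\ge3$ such that
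\begin{equation}\label{eq:bound}
n\le(k-1)(r-1)+2s .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $k\ge3$ and $m_k\neq0$. Since the pairing on $\Hh^*$ is nondegenerate, there are homogeneous $a_0,\dots,a_k\in\Hh^*$ with
\[
\int a_0\cdot m_k(a_1,\dots,a_k)\neq0 .
\]
By Lemma \ref{lem:rotate} we may permute them cyclically so that $a_0$ has the largest degree. By (U), the elements $a_1,\dots,a_k$ have positive degree, hence degree at least $r$. If they all had degree less than $s$, they would be multiples of a single element $x$, which Lemma \ref{lem:power} excludes. So one of them has degree at least $s$, and then so does $a_0$. Therefore
\[
n=\sum_{i=0}^k\deg a_i+2-k\ \ge\ 2s+(k-1)r+2-k=(k-1)(r-1)+2s+1 .\qedhere
\]
\end{proof}

\subsection{The theorems of Fiorenza--L\^e, Miller and Cavalcanti}

The two vanishing theorems of \cite{FL} are the cases $s=r$ and $s=r+1$ of Theorem \ref{thm:main}.

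\begin{corollary}[Fiorenza--L\^e]\label{cor:FL}
Let $r\ge2$ and $\ell\ge4$, and let $\Aa^*$ be an $(r-1)$-connected Poincar\'e DGCA of degree $n$ admitting a Hodge homotopy. Assume that
\begin{enumerate}
\item[(i)] $n\le\ell(r-1)+2$, or
\item[(ii)] $n\le\ell(r-1)+4$ and $b_r=1$.
\end{enumerate}
Then there is a minimal unital $C_\infty$-structure on $\Hh^*$ which is $C_\infty$-quasi-isomorphic to $\Aa^*$ and satisfies $m_2(a,b)=\pi(a\cdot b)$ and $m_k=0$ for all $k\ge\ell-1$.
\end{corollary}

\begin{proof}
Use the structure of Proposition \ref{prop:transfer}. The hypothesis of Theorem \ref{thm:main} holds with $s=r$ in case (i) and with $s=r+1$ in case (ii). For $k\ge\ell-1\ge3$ we have
\[
(k-1)(r-1)+2s\ \ge\ \ell(r-1)+2+2(s-r)\ \ge\ n .\qedhere
\]
\end{proof}

For $\ell=4,5,6$ the bounds are $4r-2$, $5r-3$, $6r-4$ in case (i), and $4r$, $5r-1$, $6r-2$ in case (ii).

\begin{corollary}\label{cor:formal}
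In the situation of Theorem \ref{thm:main}, if $r\ge2$ and $n\le2r+2s-2$, then $\Aa^*$ is formal. In particular, a closed $(r-1)$-connected $n$-manifold is formal if $n\le4r-2$ \textup{(Miller)}, or if $n\le4r$ and $b_r=1$ \textup{(Cavalcanti)}.
\end{corollary}

\begin{proof}
Inequality \eqref{eq:bound} holds for all $k\ge3$, so $\Aa^*$ is $C_\infty$-quasi-isomorphic to its cohomology algebra. In characteristic zero this is equivalent to formality; see \cite{Kadeishvili2009} and \cite[Section 11.4]{LV}. For manifolds, use Example \ref{ex:derham} with $s=r$ and $s=r+1$.
\end{proof}

\begin{remark}\label{rem:char}
Theorem \ref{thm:main} and Corollary \ref{cor:FL} hold over any field, with the usual convention in characteristic $2$ that odd elements of a DGCA square to zero. The proof of Proposition \ref{prop:transfer} involves no division, and we divided only in Lemma \ref{lem:power}. That lemma also follows from the induction of \cite[Remark 2.15]{FL}, which runs as follows.

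Put $y=f_2(x,x)=-d^-(x^2)$. Either $x$ is odd and $y=0$, or $x$ is even and $y$ is odd. In both cases $y^2=0$ and $\widehat m_3(x,x,x)=\pm(xy-yx)=0$. For $k\ge4$, each summand of $\widehat m_k(x,\dots,x)$ either equals $\pm y^2$ or has a factor $f_i(x,\dots,x)$ with $3\le i<k$, and such a factor vanishes by induction.
\end{remark}

\section{Optimality of the bound}\label{sec:sharp}

In this section we check that, for all $k\ge3$ and $1\le r\le s$, the conclusion of Theorem \ref{thm:main} can fail when $n=(k-1)(r-1)+2s+1$.

\begin{example}\label{ex:sharp}
Let $W$ be the graded commutative algebra with basis $1$, $y_1,\dots,y_{k-1}$, $z_1,\dots,z_{k-1}$, $w$, where
\[
\deg y_i=\deg z_{k-i}=s+(i-1)(r-1),\qquad \deg w=n-r .
\]
The only nonzero products of basis elements of positive degree are $y_iz_i=\pm z_iy_i=w$. Let $\Aa^*=\K[x]/(x^2)\otimes W$ with $\deg x=r$, and let $\int xw=1$. Define $d$ by
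\[
dy_{i+1}=xy_i,\qquad dz_i=-(-1)^{(r+1)\deg y_{i+1}}\,xz_{i+1}\qquad(1\le i\le k-2),
\]
and by zero on the other basis monomials. The Leibniz rule has nonzero terms only for the products $y_{i+1}z_i=0$, and the sign is chosen so that these terms cancel.

The cohomology has a basis represented by the four dual pairs
\[
(1,\,xw),\qquad (x,\,w),\qquad (y_1,\,xz_1),\qquad (z_{k-1},\,xy_{k-1}),
\]
in degrees $(0,n)$, $(r,n-r)$, $(s,n-s)$ and $(s,n-s)$. So $\Aa^*$ is an $(r-1)$-connected Poincar\'e DGCA with $b_1+\dots+b_{s-1}\le1$.

Let $\Hh^*$ be the span of these eight elements, and let $C$ be the span of $y_2,\dots,y_{k-1}$ and $z_1,\dots,z_{k-2}$. Then $\Aa^*=\Hh^*\oplus C\oplus dC$, and $C$ is orthogonal to $\Hh^*\oplus C$. Hence the map $d^-$ that inverts $d\colon C\to dC$ and vanishes on $\Hh^*\oplus C$ is a Hodge homotopy.

Since $x^2=0$, we have $f_i(x,\dots,x)=0$ for $i\ge2$. The recursion \eqref{eq:transfer} then gives $f_i(x,\dots,x,y_1)=\pm y_i$ for $i\le k-1$, and finally
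\[
m_k(x,\dots,x,y_1)=\pm xy_{k-1}\neq0 .
\]
\end{example}

\section{Conclusions and final remarks}\label{sec:conclusions}

\begin{enumerate}
\item Zhou's bound and Zhou's conjecture are two cases of the inequality \eqref{eq:bound}. If $b_r=1$, each further degree with vanishing cohomology directly above $r$ raises the bound by $2$.

\item The explicit calculation in the proof of \cite[Theorem 2.19]{FL} shows that $\int x\cdot m_{\ell-1}(x,\dots,v,\dots,x)=0$ when $\deg x=r$ and $\deg v=r+1$. By Lemma \ref{lem:rotate}, this number equals $\pm\int v\cdot m_{\ell-1}(x,\dots,x)$ wherever $v$ stands. This is why no cases arise in our proof.

\item The small quotient algebra of $\Aa^*$ is again a Poincar\'e DGCA with a Hodge homotopy, and it has the same cohomology. So Theorem \ref{thm:main} also applies to the particular multiplications considered in \cite{FL}.

\item The Hodge homotopy entered the proof only through Lemma \ref{lem:top}. Theorem \ref{thm:main} therefore holds, in characteristic zero, for every minimal unital $C_\infty$-algebra with Poincar\'e duality and the stated Betti numbers whose multiplications $m_k$, $k\ge3$, have no component in top degree.
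\end{enumerate}

\end{document}
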